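# Which triangles carry face-continuous space-filling curves?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gottschau, Haverkort and Matzke proved that no face-continuous space-filling curve is based on reptilings of an acute triangle. They asked what happens for obtuse triangles, and what happens when the tiles may differ in size. We answer both questions. A triangle has a face-continuous curve based on reptilings if and only if it is right-angled. With tiles of two sizes, every triangle has one. We also determine which triangles have non-trivial reptilings, and which have reptilings that split a corner.

## 1. Introduction

### Definitions

A *gentiling* of a triangle $T$ is a dissection of $T$ into finitely many, and at least two, *tiles* similar to $T$. It is a *reptiling* if the tiles are congruent. The *trivial* reptilings are the usual grids with $n^2$ tiles. Two tiles are *neighbours* if they share a segment of positive length. A corner of $T$ is *split* if it belongs to more than one tile.

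A triangle is *oblique* if it has no right angle. It has *commensurable angles* if all its angles lie in $\mathbb Q\pi$. The corners $A,B,C$ have angles $\alpha,\beta,\gamma$, and the opposite sides are proportional to $a,b,c$.

A *curve* is a continuous map $f:[0,1]\to T$ with $\operatorname{area}f(I)=|I|\operatorname{area}T$ for every interval $I$. It is *face-continuous* if every $f(I)$ has connected interior. It is *based on gentilings* if there are dissections $\mathcal T_0=\{T\},\mathcal T_1,\dots$ such that:

- $\mathcal T_{m+1}$ arises by applying a gentiling to each tile of $\mathcal T_m$;
- for each $m$, the interval $[0,1]$ is cut into consecutive closed intervals $I_t$, $t\in\mathcal T_m$, with $f(I_t)=t$.

It is *based on reptilings* if each gentiling applied to a tile is a reptiling. These definitions follow [GHM], except that we do not require all the reptilings to have the same number of tiles.

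The *gates* of a tile $t$ are the images of the two ends of $I_t$. If $f$ is face-continuous, consecutive tiles of $\mathcal T_m$ are neighbours and have a gate in common.

### Previous results

To my knowledge, the best previous results on these questions are those of Gottschau, Haverkort and Matzke [GHM]. I use the numbering of their arXiv version.

- No acute triangle has a face-continuous curve based on reptilings with a fixed number of tiles.
- Face-continuous curves based on gentilings exist for right triangles (Sierpiński, Pólya) and for the triangle $(\pi/6,\pi/6,2\pi/3)$. They left open reptilings of obtuse triangles (Problem 7) and gentilings of acute triangles (Problem 8).
- An acute triangle has a non-trivial reptiling exactly when two of its sides have a rational ratio other than 1. A class of obtuse triangles remained undecided (Problem 1).
- A reptiling of an acute triangle has at most two tiles at a corner. Two occur for the triangles $(\theta,2\theta,\pi-3\theta)$ with $\theta<\pi/4$ and $\cos\theta\in\mathbb Q$.

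Tilings of a triangle by congruent tiles *not* similar to it have been studied in depth [L95, BZ, BLZ]. In particular, Beeson and Zhang [BZ] show that such a tile has commensurable sides if it is oblique and has incommensurable angles. Their theorem excludes reptilings, which are the case needed here.

### New results

**Theorem 1.** A triangle has a face-continuous curve based on reptilings if and only if it is a right triangle.

**Theorem 2.** Every triangle has a face-continuous curve based on gentilings. The curve uses one gentiling, with three tiles of ratio $1/2$ and four of ratio $1/4$, and two traversal rules.

These answer Problems 7 and 8 of [GHM]. Theorem 1 holds under their definition as well as ours. For the equilateral triangle, one rule does not suffice in Theorem 2 (Proposition 6).

We also extend the other two main theorems of [GHM] beyond acute triangles.

**Theorem 3.** A triangle has a non-trivial reptiling if and only if it is right-angled or two of its sides have a rational ratio other than 1.

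**Theorem 4.** An oblique triangle has a reptiling with a split corner if and only if it is similar to a triangle with integer sides satisfying, for some labelling, one of the following equations.

| Case | Sides | Equivalent condition on angles | Tiles at the split corner $C$ | Example |
|---|---|---|---|---|
| E1 | $c^2=a^2+ab$ | $\gamma=2\alpha$ | 2 | $(4,5,6)$ |
| E2 | $c^2=a^2+bc$ | $\gamma=2\alpha+\beta$ | 3 | $(2,3,4)$ |
| E3 | $c^2=a^2+ab+b^2$ | $\gamma=2\alpha+2\beta$ | 4 | $(3,5,7)$ |

The side and angle conditions are equivalent for all real side lengths. For E3 this is the law of cosines. For E1 and E2 it follows from $\sin^2\gamma-\sin^2\alpha=\sin\beta\,\sin(\gamma-\alpha)$.

**Theorem 5.** A gentiling of a triangle has at most four tiles at a corner, and at most two if the triangle is acute. Both bounds are attained.

Theorems 3–5 answer Problems 1, 3, 5 and 6 of [GHM]. Their Problems 2 and 4 are not treated here.

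### Quoted results

**(Q1)** [SWW] The number of tiles in a reptiling of an oblique triangle is a square $n^2$. So if the tiles have sides $a,b,c$, then $T$ has sides $na,nb,nc$.

**(Q2)** [CJ, Theorem 7] Take at most three distinct angles in $\mathbb Q\pi\cap(0,\pi/2)$. Suppose a non-trivial rational combination of their cosines is rational, and no proper subset has this property. Then the relation is proportional to one of
$$\cos\tfrac\pi3=\tfrac12,\qquad \cos\tfrac\pi5-\cos\tfrac{2\pi}5=\tfrac12,\qquad \cos(\tfrac\pi3-x)+\cos(\tfrac\pi3+x)-\cos x=0,$$
or to one of three sporadic three-term relations with right side $\frac12$.

**(Q3)** [GHM, Section 3 and the discussion of Problem 1] The triangles listed in Theorem 3 have non-trivial reptilings. Any other triangle with a non-trivial reptiling is scalene, has commensurable angles, and has sides that are linearly dependent over $\mathbb Q$.

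We use (Q3) only for Theorems 3 and 4.

## 2. A face-continuous curve in every triangle

### Proof of Theorem 2

For a triangle $ABC$, let $A',B',C'$ be the midpoints of $BC,CA,AB$. Let $A'',B'',C''$ be the midpoints of $B'C',C'A',A'B'$. The following seven tiles are all similar to $ABC$.

```
                B
               / \
              /   \
             /     \
            /   3   \
           /         \
          /           \
         /             \
        C'------B"------A'
       / \  2  / \  4  / \
      /   \   /   \   /   \
     /     \ /  5  \ /     \
    /       A"------C"      \
   /    1    \  6  /    7    \
  /           \   /           \
 /             \ /             \
A---------------B'--------------C
```

We use two *symbols*, $V(A,B,C)$ and $M(A,B,C)$. Both stand for the triangle $ABC$ with entry point $A$. Their *entry segments* are the boundary segments of positive length with one end at $A$. They differ in their exits:

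- $V(A,B,C)$ has exit point $C$. Its *exit segments* are the boundary segments of positive length with one end at $C$.
- $M(A,B,C)$ has exit point $A'$. Its exit segments are the subsegments of $A'C$ of positive length with one end at $A'$.

One symbol is *linked* to the next if its exit point is the entry point of the next, and one of its exit segments is an entry segment of the next.

Replace each symbol by seven children, in this order.

| No. | Child of $V(A,B,C)$ | Child of $M(A,B,C)$ | Segment linking it to the next child |
|---|---|---|---|
| 1 | $M(A,B',C')$ | same | $A''C'$ |
| 2 | $V(A'',B'',C')$ | same | $C'B''$ |
| 3 | $V(C',B,A')$ | same | $A'B''$ |
| 4 | $V(A',C'',B'')$ | same | $B''C''$ |
| 5 | $V(B'',A'',C'')$ | same | $C''A''$ |
| 6 | $V(C'',A'',B')$ | same | $B'C''$ |
| 7 | $V(B',A',C)$ | $V(B',C,A')$ | |

The last column shows that consecutive children are linked. The first child has the same entry point as its parent, and every sufficiently short entry segment of the parent is an entry segment of that child. The same holds for exits and the last child. So replacing a symbol by its children turns a linked sequence into a linked sequence.

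Start from $V(A,B,C)$ and replace all symbols $m$ times. This gives a linked ordering of a gentiling $\mathcal T_m$, whose tiles have diameter at most $2^{-m}\operatorname{diam}T$. Give the tiles consecutive intervals $I_t$ of length $\operatorname{area}t/\operatorname{area}T$.

For $s\in[0,1]$, choose a nested sequence of these intervals containing $s$, and let $f(s)$ be the common point of the corresponding tiles. If there are two choices, they give the exit point of one tile and the entry point of the next, and these coincide.

Parameters at distance less than $16^{-m}$ lie in equal or consecutive intervals of level $m$, so $f$ is continuous. Every point of a tile lies in a nested sequence of its descendants, so $f(I_t)=t$.

Let $I$ be an interval of positive length, and let $P_m$ be the union of the tiles $t\in\mathcal T_m$ with $I_t\subset I$. Then $f(I)$ contains $P_m$ and is covered by $P_m$ and at most two more tiles. Letting $m\to\infty$ gives $\operatorname{area}f(I)=|I|\operatorname{area}T$.

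Consecutive tiles are neighbours, so $P_m$ has connected interior. These interiors increase to a connected open set $U$ with $U\subset f(I)\subset\overline U$. Hence the interior of $f(I)$ is connected. ∎

One may also stop subdividing each tile as soon as its ratio is at most $2^{-k}$. This gives arbitrarily fine meshes with only the two ratios $2^{-k}$ and $2^{-k-1}$, traversed from neighbour to neighbour.

### One rule is not enough

Call $f$ *self-similar* if it is based on gentilings and each $f|_{I_t}$ is a similar copy of $f$, possibly reversed.

**Proposition 6.** If all angles of $T$ exceed $\pi/4$, then $T$ has no self-similar face-continuous curve.

*Proof.* All angles lie in $(\pi/4,\pi/2)$. So no corner is split, and exactly three tiles meet at every other vertex on $\partial T$.

Suppose $f$ is such a curve. We may take the $\mathcal T_m$ to be the iterates of $\mathcal T_1$, so the tiles shrink. Then $f(0)\ne f(1)$, since otherwise all tiles would contain this point.

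Let $X$ be a corner other than $f(0)$ and $f(1)$. For large $m$ the tile at $X$ is neither first nor last, so both its gates lie on its side opposite $X$. By self-similarity, the gates of every tile lie on a common side of that tile.

Suppose $f(1)$ is not a corner, and let $s$ be the side of the first tile that contains its gates. If $f(0)$ is a corner of $T$, it is an end of $s$; otherwise it is interior to $s$. In both cases $s\subset\partial T$, and the exit of the first tile is interior to $s$. No other tile contains that point, a contradiction. By symmetry, $f(0)$ and $f(1)$ are both corners. So the gates of each tile are two of its vertices.

The non-corner vertices of $\mathcal T_1$ on $\partial T$, say $h$ of them, cut $\partial T$ into $h$ arcs. Each arc belongs to one tile and ends at two vertices of that tile, so at least one end is a gate of the tile. For the arc through $X$, both ends are gates.

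Hence some vertex $v$ is a gate of the tiles of both adjacent arcs. Each of these two tiles has only one neighbour containing $v$, namely the third tile at $v$. That tile therefore has both gates at $v$, a contradiction. ∎

## 3. Three lemmas

**Lemma 7.** If $T$ is oblique and has commensurable angles, then its distinct side lengths are linearly independent over $\mathbb Q$.

*Proof.* Since $\sin\theta=\cos|\pi/2-\theta|$, the distinct side lengths are proportional to cosines of distinct angles in $\mathbb Q\pi\cap(0,\pi/2)$. A dependence is a relation with right side $0$.

If these angles form a minimal set in the sense of (Q2), the relation must be the third displayed one. Otherwise it is a combination of minimal relations with at most two terms. It is then proportional to $\cos\frac\pi5=\cos\frac{2\pi}5+\cos\frac\pi3$. In both cases one side of $T$ is the sum of the other two, which is impossible. ∎

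The next lemma is an angle count of the kind used in [L95] and [GHM].

**Lemma 8.** Suppose $T$ has incommensurable angles and a gentiling splits $C$. Then $T$ is scalene, and no gentiling splits $A$ or $B$. After possibly exchanging $A$ and $B$, the angle at $C$ is split into $p$ angles $\alpha$ and $q$ angles $\beta$, where
$$(p,q)\in\{(1,1),(2,0),(2,1),(2,2)\}.$$
Thus $T$ is right-angled or satisfies E1, E2 or E3.

*Proof.* The tile angles at $C$ are smaller than $\gamma$, so $\gamma=p\alpha+q\beta$ with $p+q\ge2$. We may assume $p\ge q$. By incommensurability, every integer relation among $\alpha,\beta,\gamma$ is an integer multiple of $d=(p,q,-1)$.

Two equal angles would give a nonzero relation with coordinate sum zero. A split at $A$ or $B$ would give a relation with positive coordinate sum and non-negative third coordinate. Neither is a multiple of $d$.

At each vertex, count the tile angles of each of the three kinds. The three corners together contribute $(1,1,1)+d$. At any other vertex the tile angles add up to $e\pi$ with $e\in\{1,2\}$. That vertex contributes $e(1,1,1)+sd$ for some $s\in\mathbb Z$.

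The total is a multiple of $(1,1,1)$, so some vertex has $s\le-1$. There $e+sp\ge0$, and so $p\le2$. ∎

We now identify the plane with $\mathbb C$, and always place one side of $T$ on the real axis. Put
$$G=\mathbb Z\alpha+\mathbb Z\beta+\mathbb Z\gamma\subset\mathbb R .$$
This group contains $\pi$. Any two tiles of a gentiling are joined by a chain of neighbours. Hence every side of every tile has direction $e^{i\theta}$ with $\theta\in G$.

The following is a form of Laczkovich's method of conjugate tilings [L90].

**Lemma 9.** Let $K\subset\mathbb R$ be a field and $\sigma$ an automorphism of $K$. Let $\rho:\mathbb R\to K$ be $K$-linear, and let $\eta,\eta'$ be non-real. Define
$$\varphi(x+y\eta)=\sigma(\rho(x))+\sigma(\rho(y))\,\eta'\qquad(x,y\in\mathbb R).$$
For a triangle $t$ with vertices $P,Q,R$ in counterclockwise order, let $t^\varphi$ be the triangle $\varphi(P)\varphi(Q)\varphi(R)$, and let $\varepsilon_t\in\{1,0,-1\}$ be its orientation.

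Suppose $T$ is dissected into triangles whose sides are parallel to nonzero vectors of $K+K\eta$. Then, almost everywhere,
$$\sum_t\varepsilon_t\mathbf 1_{t^\varphi}=\varepsilon_T\mathbf 1_{T^\varphi}.$$
In particular, if the $\varepsilon_t$ of the tiles are equal and nonzero, then the $t^\varphi$ form a dissection of $T^\varphi$.

*Proof.* The map $\varphi$ is additive. For $x\in\mathbb R$ and $u,v\in K$,
$$\varphi\big(x(u+v\eta)\big)=\sigma(\rho(x))\,\big(\sigma(u)+\sigma(v)\eta'\big).\tag{1}$$
So $\varphi$ maps the line through any tile side into a line.

Take a point $z$ off these finitely many image lines. Then $\varepsilon_t\mathbf 1_{t^\varphi}(z)$ is the winding number about $z$ of the closed polygon $\varphi(P)\varphi(Q)\varphi(R)$. By collinearity, this number does not change if we insert, in order, the images of the other vertices of the dissection that lie on $\partial t$. Sum over the tiles. The interior segments cancel in pairs, and what remains is the corresponding polygon for $T$. ∎

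## 4. Split corners and rational sides

This is the main step towards Theorem 1.

**Proposition 10.** Let $T$ be oblique with incommensurable angles, and suppose a reptiling splits a corner. If two sides of $T$ have a rational ratio, then all three sides have rational ratios.

*Proof.* By Lemma 8, we may assume that $C$ is split and that E1, E2 or E3 holds. Let the tiles have sides $a,b,c$, so that $T$ has sides $na,nb,nc$ by (Q1).

Suppose that, after scaling, two of $a,b,c$ are rational and the third, $w$, is irrational. Call a side of a tile or of $T$ a *$w$-side* if its length is irrational, and a *rational side* otherwise.

Equations E1 and E2 are linear in $b$, and E3 is symmetric in $a$ and $b$. So we may assume $w\neq b$. The minimal polynomial of $w$ is then as follows.

| | $w=a$ | $w=c$ |
|---|---|---|
| E1 | $x^2+bx-c^2$ | $x^2-(a^2+ab)$ |
| E2 | $x^2-(c^2-bc)$ | $x^2-bx-a^2$ |
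| E3 | $x^2+bx-(c^2-b^2)$ | $x^2-(a^2+ab+b^2)$ |

Each constant term is negative, so the algebraic conjugate of $w$ is negative.

### Case 1: $w^2\notin\mathbb Q$

Put $C=0$, $K=\mathbb Q(w)$ and $\eta=\eta'=e^{i\gamma}$. By the laws of cosines and sines, $K+K\eta$ is a field containing $e^{i\alpha}$ and $e^{i\beta}$. It therefore contains all side vectors of all tiles.

Let $\sigma$ be the non-trivial automorphism of $K$, choose $\rho$ with $\rho(1)=1$, and apply Lemma 9. In the basis $1,\eta$, two side vectors of a tile, taken in positive order, have determinant $ab$. Their images have determinant $\sigma(ab)\ne0$. So the $t^\varphi$ form a dissection of $T^\varphi$, which has a corner at $0$.

Consider two sides, of tiles or of $T$, that leave $C$ along the same unit vector $e$. Let their lengths be $\ell$ and $\ell'$. Both $\sigma(\ell)\varphi(e)$ and $\sigma(\ell')\varphi(e)$ lie in $T^\varphi$, and $\varphi(e)\ne0$. Hence $\sigma(\ell)$ and $\sigma(\ell')$ have the same sign. So either both sides are $w$-sides or neither is.

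The sides ending at $C$, counted over $T$ and all tiles, are paired along such rays. So an even number of them are $w$-sides. But in each of the three possible situations the number is odd:

| Situation | Tile angles at $C$ | $w$-sides of tiles at $C$ | $w$-sides of $T$ at $C$ |
|---|---|---|---|
| E1, $w=a$ | $\alpha,\alpha$ | 0 | 1 |
| E2, $w=c$ | $\alpha,\alpha,\beta$ | 3 | 0 |
| E3, $w=a$ | $\alpha,\alpha,\beta,\beta$ | 2 | 1 |

This is a contradiction.

### Case 2: $w^2\in\mathbb Q$

Let $\omega$ be the angle opposite $w$. Then $\cos\omega\in\mathbb Q$, so $F=\mathbb Q+\mathbb Qe^{i\omega}$ is a field, closed under complex conjugation. Place a rational side of $T$ on the real axis. The side vectors of $T$ then lie in $F$.

**Step 1: no $w$-side is parallel to a rational side.**

The set $H=F^\times\cup wF^\times$ is a multiplicative group. It contains $a,b,c$ and the unit vectors along the sides of $T$. Hence it contains $e^{i\theta}$ for all $\theta\in G$, and so it contains all side vectors of tiles.

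The quotient of two side vectors of a tile equals the corresponding quotient for $T$ or its complex conjugate, so it lies in $F$. Thus the side vectors of a tile lie either all in $F$ or all in $wF$.

Apply Lemma 9 with $K=\mathbb Q$, $\eta=\eta'=e^{i\omega}$, $\rho(1)=1$ and $\rho(w)=0$. The triangle $T$ and the tiles of the first kind are only translated. The tiles of the second kind collapse to points. Integrating the identity in Lemma 9 shows that the tiles of the first kind have total area $\operatorname{area}T$.

So all side vectors lie in $F$. Since $F\cap\mathbb R=\mathbb Q$, parallel sides have a rational length ratio. This proves Step 1.

**Step 2: a vector for each tile.**

In cases E1, E2, E3 the group $G$ is, respectively,
$$\mathbb Z\alpha\oplus\mathbb Z\pi,\qquad \mathbb Z\gamma\oplus\mathbb Z\pi,\qquad \mathbb Z\alpha\oplus\mathbb Z\tfrac\pi3 .$$
For E2, use $\alpha=2\gamma-\pi$ and $\beta=2\pi-3\gamma$. The sums are direct because the angles are incommensurable. So there is a homomorphism $\chi:G\to\{\pm1\}$ with $\chi(\pi)=-1$. (Such sign characters underlie an invariant of Laczkovich [L12]; see also [BZ].)

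Write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product. Define a vector $g\neq0$, and then a real number $\kappa$, by requiring for the sides of $T$ that
$$\langle g,e^{i\theta}\rangle=\begin{cases}\chi(\theta)&\text{if $e^{i\theta}$ is the direction of a rational side,}\\ \kappa\,\chi(\theta)&\text{if $e^{i\theta}$ is the direction of the $w$-side.}\end{cases}\tag{2}$$
Since $\chi(\theta+\pi)=-\chi(\theta)$, the orientation of a side does not matter.

Each tile $t$ is the image of $T$ under a similarity. Its orthogonal part $R_t$ is $z\mapsto e^{i\tau}z$ or $z\mapsto e^{i\tau}\bar z$, with $\tau\in G$. Put
$$g_t=\chi(\tau)R_tg .$$
Then $|g_t|=|g|$. Moreover $R_te^{i\theta}=e^{i(\tau\pm\theta)}$ and $\chi(\tau\pm\theta)=\chi(\tau)\chi(\theta)$. So $g_t$ satisfies (2) for the sides of $t$, with the same $\kappa$.

By Step 1, the vectors of two neighbours therefore have equal components along their common segment. Likewise, $g_t$ and $g$ have equal components along any side of $t$ that lies in $\partial T$.

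**Step 3: all these vectors are equal.**

By Green's formula,
$$\oint_{\partial t}z\,\langle g_t,dz\rangle=-i\operatorname{area}(t)\,g_t .$$
Sum over the tiles. By Step 2 the interior segments cancel, and the boundary segments give the same integral for $T$ and $g$. Hence
$$\sum_t\operatorname{area}(t)\,g_t=\operatorname{area}(T)\,g .$$
So $g$ is an average, with positive weights, of vectors of length $|g|$. This forces $g_t=g$ for every tile.

**Step 4: the corner is not split.**

We now have $R_tg=\pm g$. By (2), $g$ is parallel to the internal or external bisector of the angle $\omega$ of $T$. So, up to sign, $R_t$ is the identity or the reflection in the direction of the internal bisector. This reflection exchanges the directions of the two rational sides. Hence every tile side is parallel to a side of $T$, or to the mirror image of the $w$-side in that bisector.

A line through $C$ parallel to a side of $T$ misses the interior of $T$. So only the mirrored direction can separate tiles at $C$, and at most two tiles meet there.

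This leaves E1 with $w=c$, where $\omega=\gamma$. The line through $C$ parallel to $AB$ misses the open angle at $C$. Therefore so does its mirror image in the bisector of that angle. Thus $C$ is not split, a contradiction. ∎

## 5. Proof of Theorem 1

### Right triangles

Take the Sierpiński curve, which is face-continuous, in the triangle $(0,0),(1,0),(0,1)$. After $2m$ bisections, every tile has axis-parallel legs of length $2^{-m}$.

The map $(x,y)\mapsto(ax,by)$ sends these tiles to congruent right triangles with legs $2^{-m}a$ and $2^{-m}b$. It preserves face-continuity and ratios of areas. So every right triangle has a face-continuous curve based on reptilings with four tiles.

### Oblique triangles

Let $T$ be oblique. Call a corner *blind* if, in every reptiling of $T$, it belongs to exactly one tile and that tile has exactly one neighbour.

**Lemma 11.** Suppose a corner $X$ is split by no reptiling and is not blind. Then the opposite side is $k$ times the shortest side, for an integer $k\ge2$.

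*Proof.* In any reptiling, the tile at $X$ has two sides on $\partial T$, and its third side $s$ is a chord of $T$. So its neighbours cover $s$ by whole sides. In some reptiling there are at least two of them.

Let $a\le b\le c$ be the tile sides. Since $|s|\le c<a+b$, all these covering sides have length $a$. ∎

In particular, every corner with the smallest angle is blind.

**Lemma 12.** Either $T$ has at least two blind corners, or its angles are $\alpha<\beta=\gamma$ and no reptiling splits a corner.

*Proof.* Order the angles as $\alpha\le\beta\le\gamma$. Then $A$ is blind. If $\alpha=\beta$, so is $B$. Assume $\alpha<\beta$, and distinguish three cases.

*The angles are commensurable.* Suppose a reptiling splits $B$. The tile at $B$ with a side along $BC$ has angle $\alpha$ at $B$, so that side has length $b$ or $c$. Thus $na=xa+yb+zc$ with non-negative integers $x,y,z$ and $y+z>0$. This contradicts Lemma 7. The same lemma shows that $b/a$ is not an integer. So $B$ is blind by Lemma 11.

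*No reptiling splits a corner.* If $\beta=\gamma$, we have the second alternative. Otherwise $0<c-b<a$, so $b/a$ and $c/a$ are not both integers. Then $B$ or $C$ is blind.

*The angles are incommensurable and some reptiling splits a corner.* Relabel as in Lemma 8. Then $A$ and $B$ are never split, and $c$ is not the shortest side.

If $A$ or $B$ is not blind, Lemma 11 lets us scale so that $\{a,b\}=\{1,k\}$ with an integer $k\ge2$. By Proposition 10, $c$ is rational. However:

- In E1, $c^2=k^2+k$ or $c^2=k+1$. In the second case the triangle inequality $k<1+c$ forces $k=2$, so $c^2=3$.
- In E2, $(2c-b)^2=b^2+4a^2$, which is $k^2+4$ or $4k^2+1$.
- In E3, $c^2=k^2+k+1$.

Each of these integers lies strictly between consecutive squares, a contradiction. So $A$ and $B$ are blind. ∎

Now suppose $f$ is a face-continuous curve in $T$ based on reptilings. The remaining arguments adapt those of [GHM, Section 6].

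**Lemma 13.** Every blind corner of every tile is a gate of that tile.

*Proof.* The restriction of $f$ to $I_t$, rescaled, is a curve of the same kind in $t$. So it suffices to treat a blind corner $X$ of $T$.

By induction, exactly one tile $t_m\in\mathcal T_m$ contains $X$, and $X$ is a blind corner of $t_m$. For $m\ge1$, two sides of $t_m$ lie on $\partial T$ and the third is a chord of $t_{m-1}$. So $t_m$ has exactly one neighbour in $\mathcal T_m$, and it must be first or last. The diameters of the $t_m$ tend to zero, so $X=f(0)$ or $X=f(1)$. ∎

We now exclude the two alternatives of Lemma 12.

**At least two blind corners.** Let $\alpha\le\beta\le\gamma$. By Lemma 13 there are exactly two blind corners, and the gates of each tile are its two blind corners. Since $A$ is blind, exactly one of $B,C$ is blind. In particular $\beta<\gamma$.

Let $t\in\mathcal T_1$ be the tile at $A$, and let $t'$ be its only neighbour. Reversing $f$ if necessary, $t$ is first and $t'$ is second. They share a whole side $s$, opposite an angle $\alpha$ in both. So each has the angles $\beta$ and $\gamma$ at the ends of $s$, and these ends lie on $\partial T$.

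The two angles $\gamma$ cannot be at the same end. Such an end would not be a corner of $T$, and the angle left over there would be $\pi-2\gamma=\alpha+\beta-\gamma$. This is nonzero because $T$ is oblique, and it is less than $\alpha$.

So at each end of $s$, one tile has angle $\beta$ and the other has angle $\gamma$. Neither end is a blind corner of both tiles. Thus $t$ and $t'$ have no common gate, a contradiction.

**Angles $\alpha<\beta=\gamma$, with no split corners.** By Lemma 13, the apex of every tile is one of its gates. Some base corner of $T$, say $B$, is therefore neither $f(0)$ nor $f(1)$.

Choose $m$ so large that the tile $P\in\mathcal T_m$ at $B$ is neither first nor last. Then no child of $P$ is first or last in $\mathcal T_{m+1}$.

Let $t$ be the child of $P$ at $B$. Its side $s$ opposite $B$ is a leg, and $t$ has at least two neighbours. As in Lemma 11, $s$ is covered by the bases of children $u_1,\dots,u_k$ of $P$. Number them along $s$ so that $u_k$ contains the apex of $t$.

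For $1\le j<k$, the gap between $u_j$ and $u_{j+1}$ has angle $\pi-2\beta=\alpha$. It is filled by one child $v_j$ of $P$, which has its apex on $s$ and shares a whole leg with each of them. Likewise, at the end of $s$ where $t$ has angle $\beta$, there is a child $v_0$ with its apex there. It shares one leg with $u_1$ and has the other on $\partial T$.

The only neighbour of $t$ containing its apex is $u_k$. Reversing $f$ if necessary, the curve visits $u_k,t,u_j$ consecutively for some $j<k$. From then on its course is forced:

- A tile $u_j$ with $j<k$ that is entered on its base is left at its apex. The next tile is $v_{j-1}$ or $v_j$, entered at a base corner.
- A tile $v_j$ that is entered at a base corner is left at its apex. The next tile is some $u_l$, entered on its base. Here $l<k$, because $u_k$ has already been visited.

So the curve never leaves this finite set of children of $P$. None of them is last, a contradiction. This proves Theorem 1. ∎

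## 6. Proofs of Theorems 3, 4 and 5

### Theorem 3

By Lemma 7, the exceptional class in (Q3) is empty. ∎

### Theorem 4

*Necessity.* A reptiling with a split corner is non-trivial. By Theorem 3, two unequal sides have a rational ratio. By Lemma 7, the angles are incommensurable. Lemma 8 now gives one of E1–E3 and the number of tiles at $C$. Proposition 10 shows that the sides can be scaled to integers.

*Sufficiency.* Let $T$ have integer sides and satisfy one of E1–E3. Call a polygon *good* if it can be cut into triangles similar to $T$ with rational ratios. Trivial reptilings refine any such dissection into congruent tiles. Let $S$ be the cyclic list
$$\alpha,\ \pi-\beta,\ \gamma,\ \pi-\alpha,\ \beta,\ \pi-\gamma .$$
These angles have rational cosines, and their sines have rational ratios.

We first show, in three steps, that every triangle with rational sides and angles in $S$ is good. For the three shapes we need, this goes back to Laczkovich [L95].

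(i) A convex polygon with rational sides is good if its sides are parallel to those of one congruent copy of $T$. Indeed, it is a union of cells of a sufficiently fine trivial grid of that copy.

(ii) A trapezoid with rational sides and angles in $S$ is good. Make its bases horizontal, and cut it into thin horizontal strips of equal height. If the strips are thin enough, each can be cut by disjoint transversal segments, with feet at rational distances along its lower base, so that the inclinations of the left leg, the transversals and the right leg run through successive entries of $S$.

All pieces have rational sides. Any two successive entries of $S$ are the inclinations of two sides of a copy of $T$ whose third side is horizontal. So (i) applies to each piece.

(iii) A triangle with rational sides and angles in $S$ is good. Three segments from its centroid, parallel to its sides, cut it into three trapezoids as in (ii).

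Now write $\gamma=x+y$, where in cases E1, E2, E3 respectively
$$(x,y)=(\alpha,\alpha),\qquad(\alpha,\pi-\gamma),\qquad(\pi-\gamma,\pi-\gamma).$$
Choose $D\in AB$ with $\angle ACD=x$. The ratio $AD:DB=b\sin x:a\sin y$ is rational.

The parallels to $CA$ and $CB$ through $D$ cut $T$ into a parallelogram and two copies of $T$ with rational ratios. The diagonal $CD$ cuts the parallelogram into two triangles with rational sides and angles $x,y,\pi-\gamma\in S$. These are good by (iii). The resulting reptiling of $T$ splits $C$. ∎

### Theorem 5

The examples $(3,5,7)$ and $(4,5,6)$ in Theorem 4 attain the bounds.

Suppose a gentiling splits $\gamma$ into $p$ angles $\alpha$ and $q$ angles $\beta$, with $p\ge q$ and $p+q\ge3$. We must show that $p+q\le4$ and that $T$ is not acute.

If $p=2$, then $q\in\{1,2\}$ and $\gamma>\alpha+\beta$, so both claims hold. Assume $p\ge3$. By Lemma 8, the angles are multiples of $\pi/N$ for some $N\ge3$.

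Put $\eta=e^{i\pi/N}$, $L=\mathbb Q(\eta)$ and $K=L\cap\mathbb R$, so that $L=K+K\eta$. For $\nu$ coprime to $2N$, let $\sigma$ be the automorphism of $L$ with $\sigma(\eta)=\eta^\nu$. It commutes with complex conjugation.

Apply Lemma 9 with $\eta'=\eta^\nu$. Since $K$ is infinite, we can choose $\rho$ to be nonzero on any given finite set of nonzero reals. So we may assume that $\varphi$ is injective on the vertices of the gentiling. By (1), $\varphi(\lambda z)=\sigma(\lambda)\varphi(z)$ for all $\lambda\in L$ and $z\in\mathbb C$.

The quotient $\zeta=(A-C)/(B-C)$ lies in $L\setminus\mathbb R$. For each tile the corresponding quotient is $\zeta$ or $\bar\zeta$, and for its image it is $\sigma(\zeta)$ or $\overline{\sigma(\zeta)}$ accordingly. Hence every $t^\varphi$ is similar to $T^\varphi$, and $\varepsilon_t=\varepsilon_T\ne0$.

So the $t^\varphi$ form a gentiling of $T^\varphi$. Its tiles at $\varphi(C)$ are the images of the tiles at $C$. The angles $\alpha',\beta',\gamma'$ of $T^\varphi$ therefore satisfy $\gamma'=p\alpha'+q\beta'$.

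By (1), $\alpha'\equiv\pm\nu\alpha$ and $\beta'\equiv\pm\nu\beta\pmod\pi$. Writing $\|x\|$ for the distance from $x$ to $\pi\mathbb Z$, we obtain
$$(p+1)\|\nu\alpha\|+(q+1)\|\nu\beta\|\le\pi\qquad\text{for all $\nu$ coprime to }2N,\tag{3}$$
and both terms are positive.

Let $\theta$ be an angle of $T$, and let $d\ge2$ be the denominator of $\theta/\pi$. If $d=6$, then $\|\nu\theta\|=\pi/6$ for all $\nu$. If $d\ne6$, some $\nu$ gives $\|\nu\theta\|\ge\pi/4$. Indeed, units modulo $d$ lift to units modulo $2N$, and the interval $[d/4,d/2]$ contains an integer coprime to $d$:

- $1$ if $d=2$;
- $(d-1)/2$ if $d$ is odd;
- $d/2-1$ if $4\mid d$;
- $d/2-2$ if $d\equiv2\pmod4$ and $d\ge10$.

Since $p\ge3$, inequality (3) gives $\|\nu\alpha\|<\pi/4$ for all $\nu$. Also $\alpha<\pi/4$, so $\alpha=\pi/6$. Thus $\gamma\ge\pi/2$, and $T$ is not acute.

Finally, choose $\nu$ with $\|\nu\beta\|\ge\pi/6$. Then (3) gives $p+q+2\le6$, that is, $p+q\le4$. ∎
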